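\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of algebraic decay in the supersymmetric hierarchical model for $3d$ semimetals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Antinucci, Fresta and Porta on the two-point function of a supersymmetric hierarchical model for weakly disordered three-dimensional semimetals. One rotation of the fields removes the oscillatory integrals. The renormalization group map is then controlled in a weighted supremum norm by the Schwarz lemma, with no stationary phase expansion and no separation of small and large fields. The argument improves the exponent in the error bound from any $\theta<1/2$ to $\theta=1$. It also shows that the decay estimate itself determines the critical chemical potential.
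\end{abstract}

\section{Introduction}

Three-dimensional quantum systems are expected to have extended states at weak disorder, and proving this is a central problem in the theory of random Schr\"odinger operators. One approach, going back to \cite{E}, writes the averaged Green's function as the two-point function of a supersymmetric field theory with a quartic interaction. For a Weyl semimetal at the nodal energy, the free Green's function decays as $|x-y|^{-2}$ and the interaction is irrelevant by power counting. Nonperturbative effects remain a delicate matter; see \cite{NHS,W} for the physics literature.

Antinucci, Fresta and Porta \cite{AFP} introduced a hierarchical version of this field theory. They proved that, for a suitable chemical potential, its two-point function decays like the free one. Their proof, the only one we know of, meets three obstacles.
\begin{itemize}
\item[(i)] The covariance is imaginary. A stationary phase expansion is performed on every scale.
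\item[(ii)] The bosonic field is unbounded. Each Grassmann coefficient of the effective potential is estimated separately in small and large field regions.
\item[(iii)] The field is massless. The chemical potential is tuned through a Lipschitz estimate involving all previous scales, and the correlations require a second multiscale analysis.
\end{itemize}

Here we reprove the theorem from scratch. Obstacle (i) disappears when all fields are multiplied by $e^{-i\pi/12}$, which gives both the covariance and the coupling a positive real part. Next, we measure the field in units in which the quartic coupling has size one. Up to a fluctuation of small variance, the renormalization group map then becomes
\[
W(\Phi)\longmapsto W(n^{-1/4}\Phi)^n ,
\]
where $n$ is the number of sites in a block. In the variable $\Phi^2$, this is the map on characteristic functions behind the central limit theorem. Its fixed points $e^{-b(\Phi^2)^2}$ decay fast enough that a single supremum bound covers small and large fields together. Two applications of the Schwarz lemma, Lemmas \ref{lem:fluct} and \ref{lem:scale}, control both the effective potential and the correlations. Tuning the chemical potential is then a problem in one complex variable.

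The closest earlier work, besides \cite{AFP}, is that of Brydges and Imbrie \cite{BI} on the hierarchical self-avoiding walk, which builds on \cite{BEI}. We take four devices from \cite{BI}: rotating the contour in a supersymmetric integral, moving the quadratic part of the potential into the covariance, writing the rest as a quartic exponential plus a sixth order remainder, and deriving supersymmetric identities by Fourier inversion. Analyticity in a strip that widens under rescaling is the method of Gaw\k{e}dzki and Kupiainen \cite{GK}, also used in \cite{AFP}. Tuning by nested sets goes back to \cite{BS}. For norms on Grassmann algebras see \cite{BBS,F}, and for the central limit theorem as a renormalization group flow see \cite{JL,O}. Our contribution is the reduction of all estimates to the two lemmas just mentioned, and the sharper statement that results. The only outside facts used are elementary complex and Fourier analysis and the Gaussian formulas (\ref{eq:gauss}).

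Section \ref{sec:model} defines the model and states Theorem \ref{thm:main}. Section \ref{sec:RG} controls the effective potential, and Section \ref{sec:2pt} proves the theorem. The appendices contain the choice of the chemical potential, the proofs of the two lemmas, and the consequences of supersymmetry.

\section{The model}\label{sec:model}

\subsection{The hierarchical superfield}

A superfield $\zeta=(\zeta_\phi,\zeta_\psi)$ consists of complex numbers $\zeta^-_{\phi,\sigma}$, with conjugates $\zeta^+_{\phi,\sigma}$, and Grassmann variables $\zeta^\pm_{\psi,\sigma}$, for $\sigma=\uparrow,\downarrow$. Taking real and imaginary parts, we regard $\zeta_\phi$ as a vector in $\R^4$. We set
\[
\zeta^2:=\sum_\sigma\big(\zeta^+_{\phi,\sigma}\zeta^-_{\phi,\sigma}+\zeta^+_{\psi,\sigma}\zeta^-_{\psi,\sigma}\big),\qquad
d\zeta:=\pi^{-2}\,d^4\zeta_\phi\prod_\sigma d\zeta^+_{\psi,\sigma}d\zeta^-_{\psi,\sigma},
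\]
and we write $\zeta\cdot\zeta'$ for the symmetric bilinear form with $\zeta\cdot\zeta=\zeta^2$. The components of a superfield called $\Phi$ are denoted by $(\phi,\psi)$, and $\Phi^4:=(\Phi^2)^2$.

Let $L$ be even, $N\ge1$, $\Lambda^{(h)}:=\{0,\dots,L^{N-h}-1\}^3$ and $\Lambda:=\Lambda^{(0)}$. The block labelled by $u\in\Lambda^{(h+1)}$ is $\{x\in\Lambda^{(h)}:\fl{x/L}=u\}$. It has
\[
n:=L^3
\]
sites. Fix signs $A_x=\pm1$ that are $L$-periodic and sum to zero on each block. Given superfields $\zeta^{(h)}_u$, for $0\le h<N$ and $u\in\Lambda^{(h+1)}$, define
\begin{equation}\label{eq:field}
\Phi^{(\ge N)}:=0,\qquad
\Phi^{(\ge h)}_x:=L^{-1}\Phi^{(\ge h+1)}_{\fl{x/L}}+A_x\zeta^{(h)}_{\fl{x/L}}\quad(x\in\Lambda^{(h)}).
\end{equation}
With $x^{(h)}:=\fl{L^{-h}x}$, the hierarchical superfield is
\begin{equation}\label{eq:sum}
\Phi_x:=\Phi_x^{(\ge0)}=\sum_{h=0}^{N-1}L^{-h}A_{x^{(h)}}\zeta^{(h)}_{x^{(h+1)}} .
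\end{equation}
The hierarchical distance is $d(x,y):=L^{k}$, where $k=k(x,y):=\min\{h\ge0:x^{(h+1)}=y^{(h+1)}\}$.

\subsection{The Gibbs state}

For $\lambda>0$, $\mu\in\C$ and a polynomial $P$ in the fields, let
\begin{equation}\label{eq:gibbs}
\langle P\rangle_N:=\frac1{\mathcal Z_N}\int\prod_{h,u}\Big[d\zeta^{(h)}_u\,e^{-i(\zeta^{(h)}_u)^2}\Big]\prod_{x\in\Lambda}e^{-\lambda\Phi_x^4-i\mu\Phi_x^2}\;P ,
\end{equation}
where $\mathcal Z_N$ is the same integral with $P=1$. We will see that $\mathcal Z_N=1$. Since the signs sum to zero on each block, (\ref{eq:field}) gives
\begin{equation}\label{eq:coercive}
\sum_{x\in\Lambda}|\phi_x|^2=\sum_{h,u}L^{h+3}|\zeta^{(h)}_{\phi,u}|^2 .
\end{equation}
Hence the quartic term makes the integral absolutely convergent.

\subsection{Main result}

\begin{theorem}\label{thm:main}
There are universal constants $L_0,C_0$ such that for every even $L\ge L_0$ there is $\bar\lambda>0$ with the following property. Let $0<\lambda<\bar\lambda$. For all $\mu\in\C$, $N\ge1$ and $x,y\in\Lambda$, the two-point functions have the form
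\begin{equation}\label{eq:main}
\langle\phi^+_{x,\sigma}\phi^-_{y,\sigma'}\rangle_N=-\langle\psi^+_{x,\sigma}\psi^-_{y,\sigma'}\rangle_N
=\frac{-i\delta_{\sigma,\sigma'}}{d(x,y)^2}\Bigg(\sum_{h=k}^{N-1}\frac{A_{x^{(h)}}A_{y^{(h)}}}{L^{2(h-k)}}+\mathcal E_N(x,y)\Bigg),
\end{equation}
and there is $\mu(\lambda)\in\C$, with $|\mu(\lambda)|\le C_0\lambda$, such that:
\begin{itemize}
\item[(i)] if $\mu=\mu(\lambda)$, then $|\mathcal E_N(x,y)|\le C_0L^3\,\lambda/d(x,y)$ for all $N,x,y$;
\item[(ii)] if $\mu\ne\mu(\lambda)$ and $|\mu|<1/(4L^3)$, then $|\mathcal E_N(x,y)|\ge1/(10L)$ for some $N,x,y$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{AFP}, which asserts the bound
\[
|\mathcal E_N(x,y)|\le K\lambda^\theta/d(x,y)^\theta\qquad\text{for }0<\theta<1/2 .
\]
By (i), the bound holds for all $0<\theta\le1$ with $K=C_0L^3$. By (ii), once $\bar\lambda$ is small in terms of $L$ and $\theta$, no other $\mu$ with $|\mu|\le C_0\lambda$ satisfies it for all $N$. (By continuity in $\mu$, a single $N$ cannot determine $\mu$.) The uniqueness proved in \cite{AFP} concerns the running chemical potentials, and is recovered in Remark \ref{rem:unique}. The main term in (\ref{eq:main}) is the free covariance. In \cite{AFP} it is displayed with the scale index shifted by one, to be read with the convention for $k$ in Section 4 of that paper.
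\end{remark}

From now on, $C$ denotes universal constants, which may change from line to line. We first take $L$ large, and then $\lambda$ small depending only on $L$.

\section{Renormalization group analysis}\label{sec:RG}

\subsection{The effective potential}\label{sec:eff}

Let $P$ be $1$ or a homogeneous quadratic polynomial. In the integral (\ref{eq:gibbs}), replace every $\zeta$ by $s\zeta$ in the integrand, keeping the measure $d\zeta$. For $s>0$ this changes nothing, because the bosonic and fermionic Jacobians cancel. By (\ref{eq:coercive}), the result is holomorphic in the sector $|\arg s|<\pi/8$, where $\re s^4>0$. It is therefore constant in that sector. We choose $s=e^{-i\pi/12}$, so that
\[
is^2=z,\qquad s^4=\bar z,\qquad\text{where } z:=e^{i\pi/3},\quad \re z=\tfrac12 .
\]
This gives $\mathcal Z_N=[1]_N$ and, for quadratic $P$, $\mathcal Z_N\langle P\rangle_N=-iz[P]_N$, where
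\begin{equation}\label{eq:rot}
[P]_N:=\int\prod_{h,u}\Big[d\zeta^{(h)}_u\,e^{-z(\zeta^{(h)}_u)^2}\Big]\prod_{x\in\Lambda}U_0(\Phi_x)\;P,\qquad
U_0(\Phi):=e^{-\bar z\lambda\Phi^4-z\mu\Phi^2}.
\end{equation}

For $\re w>0$, write $\E_wX:=\int d\zeta\,e^{-w\zeta^2}X$. Then $\E_w1=1$ and $\E_w[\zeta^+_{\phi,\sigma}\zeta^-_{\phi,\sigma}]=1/w$. By (\ref{eq:field}), integrating the scales below $h$ in (\ref{eq:rot}) replaces $\prod_xU_0(\Phi_x)$ by $\prod_{x\in\Lambda^{(h)}}U_h(\Phi_x^{(\ge h)})$, where
\begin{equation}\label{eq:rec}
U_{h+1}(\Phi):=\E_z\big[U_h(\Phi/L+\zeta)^{n/2}\,U_h(\Phi/L-\zeta)^{n/2}\big].
\end{equation}
The functions $U_h$ do not depend on $N$, and $[1]_N=U_N(0)$. Here and below, $F(0)$ is the value at $\phi=0$, $\psi=0$.

We now let the external field $\phi$ range over $\C^4$, while $\zeta_\phi$ stays real. The function $U_0$ is entire in $(\phi,\mu)$. It is also bounded on each tube $|\im\phi|\le R$, locally uniformly in $\mu$. By (\ref{eq:rec}), both properties pass to every $U_h$.

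\begin{lemma}[Supersymmetry]\label{lem:susy}
Let $\lambda>0$ and $\mu\in\C$.
\begin{itemize}
\item[(i)] The Taylor series of $U_h$ at $0$ is a power series in $\Phi^2$ with constant term $1$. In particular $\mathcal Z_N=1$.
\item[(ii)] $[\phi^+_{x,\sigma}\phi^-_{y,\sigma'}]_N=-[\psi^+_{x,\sigma}\psi^-_{y,\sigma'}]_N$, and this is $\delta_{\sigma,\sigma'}$ times a number independent of $\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix \ref{app:susy}.
\end{proof}

\subsection{Two estimates}

For $X$ in a Grassmann algebra, let $|X|$ be the sum of the moduli of its coefficients, so that $|XY|\le|X||Y|$. For $\phi\in\C^4$, let $|\phi|$ be the Hermitian norm. A \emph{superfunction} $F(\Phi)$ is an entire function of $\phi$ with values in the even part of the algebra generated by $\psi$. It \emph{vanishes to order $p$} if its Taylor series in $(\phi,\psi)$ has no term of total degree less than $p$. For $a=1,2$, set
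\[
\|F\|_a:=\sup_{|\im\phi|\le a}e^{|\phi|^2}|F(\Phi)| .
\]
These norms are submultiplicative, and $\|F\|_1\le\|F\|_2$. By Cauchy's estimate, the Taylor coefficient of $\phi_1^p$ in $F$ has modulus at most $\|F\|_1$, where $\phi_1$ is the first coordinate of $\phi\in\C^4$.

Let $g_b(\Phi):=e^{-b\Phi^4}$ and $\Omega:=\{b\in\C:|b-\bar z|\le1/4\}$. Suppose $b\in\Omega$, $1/4\le t\le1$ and $|\im\phi|\le2$. Then $\re\big(tb(\phi\cdot\phi)^2\big)\ge|\phi|^4/16-C(1+|\phi|^3)$, and the Grassmann expansion produces only polynomial factors. Hence
\begin{equation}\label{eq:g}
|g_{tb}(\Phi)|+|\Phi^4g_{tb}(\Phi)|\le Ce^{-2|\phi|^2}.
\end{equation}
In particular, $\|g_{tb}\|_2\le C$, and $\|g_b-g_{b'}\|_1\le C|b-b'|$ for $b,b'\in\Omega$.

The first estimate says that a small fluctuation has a small effect, at the price of narrowing the tube.

\begin{lemma}[Fluctuation]\label{lem:fluct}
Let $|w-z|\le1/4$, $0<\eps\le1$ and $|\alpha|\le1/2$. Let $q=1$ or $q=\zeta^+_{\phi,\sigma}\zeta^-_{\phi,\sigma}-1/w$. Then
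\[
\Big\|e^{\alpha\Phi^2}\,\E_w\big[q\,F(\Phi+\eps\zeta)G(\Phi-\eps\zeta)\big]-\E_w[q]\,FG\Big\|_1\le C(\eps^2+|\alpha|)\|F\|_2\|G\|_2 .
\]
\end{lemma}

The second says that rescaling restores the tube, and gains one factor $1/\ell$ for each order of vanishing, where
\[
\ell:=n^{1/4}=L^{3/4}.
\]

\begin{lemma}[Rescaling]\label{lem:scale}
Let $L\ge4$. There is $\delta=\delta(L)\in(0,1]$ such that, if $\|W-g_b\|_1\le\delta$ for some $b\in\Omega$, and $F$ vanishes to order $p\in\{0,\dots,6\}$, then
\[
\big\|(FW^{n/2-1})(\,\cdot\,/\ell)\big\|_2\le C\ell^{-p}\|F\|_1 .
\]
\end{lemma}

Both lemmas are proved in Appendix \ref{app:tech}.

\subsection{The integration step}

Put $\lambda_h:=\lambda L^{-h}$. By Lemma \ref{lem:susy}(i), there are unique numbers $\mu_h,b_h$ such that
\begin{equation}\label{eq:coord}
U_h(\Phi)=e^{-z\mu_h\Phi^2}\,W_h(\lambda_h^{1/4}\Phi),\qquad W_h=g_{b_h}+K_h,
\end{equation}
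with $K_h$ vanishing to order $6$. We have $\mu_0=\mu$, $b_0=\bar z$ and $K_0=0$. Since $-z\mu_h$ is a Taylor coefficient of $U_h$, each $\mu_h$ is an entire function of $\mu$. Define
\[
V_h:=W_h^{n/2}(\,\cdot\,/\ell),\qquad
\eps_h:=\ell\lambda_h^{1/4},\qquad
w_h:=z(1+n\mu_h),\qquad
\alpha_h:=z(\mu_{h+1}-L\mu_h)\lambda_{h+1}^{-1/2}.
\]
Suppose that $|\mu_h|\le r:=1/(4n)$, so that $|w_h-z|\le1/4$. Insert (\ref{eq:coord}) into (\ref{eq:rec}), and use
\[
\tfrac n2\big[(\Phi/L+\zeta)^2+(\Phi/L-\zeta)^2\big]=L\Phi^2+n\zeta^2,\qquad
\lambda_h^{1/4}(\Phi/L\pm\zeta)=(\lambda_{h+1}^{1/4}\Phi\pm\eps_h\zeta)/\ell .
\]
The recursion becomes
\begin{equation}\label{eq:step}
W_{h+1}(\Phi)=e^{\alpha_h\Phi^2}\,\E_{w_h}\big[V_h(\Phi+\eps_h\zeta)V_h(\Phi-\eps_h\zeta)\big].
\end{equation}
Note that $\sum_{j\ge h}\eps_j^2\le C\eps_h^2$, and that $\eps_0$ is as small as we wish.

\begin{theorem}[Flow of the effective potential]\label{thm:flow}
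Suppose that $|\mu_j|\le r$ for all $j<h$. Then, for $j\le h$,
\begin{equation}\label{eq:ind}
b_j\in\Omega,\qquad\|K_j\|_1\le\delta,
\end{equation}
and $\|W_j\|_1+\|V_j\|_2\le C$. Moreover, for $j<h$,
\begin{equation}\label{eq:beta}
|\alpha_j|\le C\eps_j^2,\qquad\text{that is,}\qquad|\mu_{j+1}-L\mu_j|\le CL\lambda_j .
\end{equation}
\end{theorem}

\begin{proof}
The bounds (\ref{eq:ind}) hold for $j=0$. Assume them up to scale $j$. Then $\|W_j\|_1\le C$, and Lemma \ref{lem:scale} with $F=W_j$ and $p=0$ gives $\|V_j\|_2\le C$. Next,
\[
W_j^{n/2}-g_{b_j}^{n/2}=\frac n2\int_0^1K_j\,(g_{b_j}+tK_j)^{n/2-1}dt,\qquad g_{b_j}^{n/2}(\,\cdot\,/\ell)=g_{b_j/2}.
\]
So Lemma \ref{lem:scale} with $p=6$ gives $\|V_j-g_{b_j/2}\|_2\le Cn\ell^{-6}\delta=C\ell^{-2}\delta$. For $L$ large, it follows that
\begin{equation}\label{eq:contr}
\|V_j^2-g_{b_j}\|_1\le\delta/2 .
\end{equation}

Now let $j<h$. By (\ref{eq:step}) and Lemma \ref{lem:fluct} with $\alpha=0$,
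\[
\|e^{-\alpha_j\Phi^2}W_{j+1}-V_j^2\|_1\le C\eps_j^2 .
\]
The Taylor series of $W_{j+1}$ and $V_j^2$ begin with $1-b_{j+1}\Phi^4$ and $1-b_j\Phi^4$, respectively. Comparing the coefficients of $\phi_1^2$ gives (\ref{eq:beta}). We can therefore apply Lemma \ref{lem:fluct} with $\alpha=\alpha_j$, and obtain
\[
\|W_{j+1}-V_j^2\|_1\le C\eps_j^2 .
\]
Comparing the coefficients of $\phi_1^4$ gives $|b_{j+1}-b_j|\le C\eps_j^2$. Summing over the scales, $|b_{j+1}-\bar z|\le C\eps_0^2\le1/4$. Finally, by (\ref{eq:contr}),
\[
\|K_{j+1}\|_1\le\|W_{j+1}-V_j^2\|_1+\|V_j^2-g_{b_j}\|_1+\|g_{b_j}-g_{b_{j+1}}\|_1\le\delta/2+C\eps_j^2\le\delta . \qedhere
\]
\end{proof}

It remains to choose $\mu$ so that the hypothesis holds on all scales.

\begin{proposition}\label{prp:mu}
There is exactly one $\mu=\mu(\lambda)\in\C$ such that $|\mu_h|<r$ for all $h\ge0$. For this value, $|\mu_h|\le C\lambda_h$ for all $h\ge0$.
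\end{proposition}
\begin{proof}
See Appendix \ref{app:mu}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:2pt}

\subsection{Reduction to a single fluctuation field}

By Lemma \ref{lem:susy}(ii), it suffices to treat the bosonic function with equal spins. We fix $\sigma$ and omit it.

Let $(h,u)\ne(h',u')$ with $h\le h'$, and integrate the scales below $h$ in (\ref{eq:rot}). Apart from its Gaussian factor, $\zeta=\zeta^{(h)}_u$ then enters the weight only through the integrand of (\ref{eq:rec}), which is even in $\zeta$. Hence the correlation of $\zeta^{(h)}_u$ with $\zeta^{(h')}_{u'}$ vanishes. Expanding both fields by (\ref{eq:sum}), we obtain (\ref{eq:main}) with
\begin{equation}\label{eq:err}
\mathcal E_N(x,y)=\sum_{h=k}^{N-1}\frac{A_{x^{(h)}}A_{y^{(h)}}}{L^{2(h-k)}}\Big(\Gamma^{(h)}_{x^{(h+1)}}-1\Big),\qquad
\Gamma^{(h)}_u:=z\big[\zeta^{(h)+}_{\phi,u}\zeta^{(h)-}_{\phi,u}\big]_N .
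\end{equation}

\subsection{Integration of the remaining scales}

\begin{proposition}\label{prp:gamma}
Suppose that $|\mu_j|\le r$ for all $j<N$. Then, for all $h<N$ and $u\in\Lambda^{(h+1)}$,
\[
\Big|\Gamma^{(h)}_u-\frac1{1+n\mu_h}\Big|\le CL^3\lambda_h .
\]
\end{proposition}

\begin{proof}
Let $q:=\zeta^{(h)+}_{\phi,u}\zeta^{(h)-}_{\phi,u}-1/w_h$. Since $[1]_N=1$ and $|z|=1$, we have to show that $|[q]_N|\le C\eps_h^4=CL^3\lambda_h$.

Integrate the scales below $j$, where $h<j\le N$. Every site of $\Lambda^{(j)}$ then carries the factor $U_j$, except for the site above $u$. We write the factor at that site as $e^{-z\mu_j\Phi^2}F_j(\lambda_j^{1/4}\Phi)$, so that $[q]_N=F_N(0)$. The computation leading to (\ref{eq:step}) gives
\begin{align*}
F_{h+1}(\Phi)&=e^{\alpha_h\Phi^2}\,\E_{w_h}\big[q\,V_h(\Phi+\eps_h\zeta)V_h(\Phi-\eps_h\zeta)\big],\qquad F_{j+1}=T_jF_j,\\
T_jF(\Phi)&:=e^{\alpha_j\Phi^2}\,\E_{w_j}\Big[(FW_j^{n/2-1})\big((\Phi+\eps_j\zeta)/\ell\big)\,V_j(\Phi-\eps_j\zeta)\Big].
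\end{align*}
Here we changed $\zeta$ to $-\zeta$ if the exceptional site has sign $-1$. The map $T_j$ is linear, and $T_jW_j=W_{j+1}$.

\medskip\noindent\emph{The first scale.} Since $\E_{w_h}q=0$, Lemma \ref{lem:fluct} and (\ref{eq:beta}) give $\|F_{h+1}\|_1\le C\eps_h^2$. Moreover, $F_{h+1}(0)=\E_{w_h}[qH(\eps_h)]$, where $H(\tau):=V_h(\tau\zeta)V_h(-\tau\zeta)-1$ vanishes to order $4$ in $\tau$. We have $|H(\tau)|\le C$ for $|\tau|\le1/(1+|\zeta_\phi|)$ and for $\tau=\eps_h$. The Schwarz lemma (\ref{eq:schwarz}) and the Gaussian bound (\ref{eq:Ebound}) then give $|F_{h+1}(0)|\le C\eps_h^4$.

\medskip\noindent\emph{The later scales.} Write $F_j=F_j(0)W_j+R_j$, so that $R_j(0)=0$ and $\|R_{h+1}\|_1\le C\eps_h^2$. Since $T_jW_j=W_{j+1}$ and $W_{j+1}(0)=1$,
\[
F_{j+1}(0)=F_j(0)+(T_jR_j)(0),\qquad R_{j+1}=T_jR_j-(T_jR_j)(0)\,W_{j+1}.
\]
Let $X:=(R_jW_j^{n/2-1})(\,\cdot\,/\ell)$, so that $X(0)=0$. Lemma \ref{lem:scale} with $p=1$ and Lemma \ref{lem:fluct} give
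\[
\|X\|_2\le C\ell^{-1}\|R_j\|_1,\qquad\|T_jR_j-XV_j\|_1\le C\eps_j^2\|R_j\|_1 .
\]
Therefore
\[
|F_{j+1}(0)-F_j(0)|\le C\eps_j^2\|R_j\|_1,\qquad
\|R_{j+1}\|_1\le C(\ell^{-1}+\eps_j^2)\|R_j\|_1\le\|R_j\|_1 .
\]
Summing over $j$, we find $|F_N(0)|\le C\eps_h^4+C\eps_h^2\sum_{j>h}\eps_j^2\le C\eps_h^4$.
\end{proof}

\subsection{Conclusion}

Let $\mu=\mu(\lambda)$ be given by Proposition \ref{prp:mu}. Then $|\mu|\le C\lambda$, and Proposition \ref{prp:gamma} gives $|\Gamma^{(h)}_u-1|\le CL^3\lambda L^{-h}$. By (\ref{eq:err}), $|\mathcal E_N(x,y)|\le CL^3\lambda L^{-k}$. This proves (i).

Now let $|\mu|<r$ and $\mu\ne\mu(\lambda)$. By Proposition \ref{prp:mu}, there is a first $h\ge0$ with $|\mu_{h+1}|\ge r$. By (\ref{eq:beta}), $|\mu_{h+1}-L\mu_h|\le r/4$, so $3/(16L)\le n|\mu_h|\le1/4$. Take $N=h+1$, $x=0$ and $y=(L^h,0,0)$. Then $k(x,y)=h$, the sum (\ref{eq:err}) has one term, and Proposition \ref{prp:gamma} yields
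\[
|\mathcal E_N(x,y)|\ge\frac{n|\mu_h|}{|1+n\mu_h|}-CL^3\lambda\ge\frac3{20L}-CL^3\lambda\ge\frac1{10L}.
\]
This proves (ii), and completes the proof of Theorem \ref{thm:main}.\qed

\appendix

\section{Tuning the chemical potential}\label{app:mu}

\begin{proof}[Proof of Proposition \ref{prp:mu}]
Let $D:=\{|m|<r\}$, $D':=\{|m|\le r/2\}$ and $D_h:=\{\mu:\mu_0,\dots,\mu_h\in D\}$. We show by induction that $\mu\mapsto\mu_h$ is a bijection from $D_h$ to $D$, whose inverse $\chi_h$ has Lipschitz constant at most $2^{-h}$. This is clear for $h=0$.

Assume it for $h$. As the inverse of a holomorphic bijection, $\chi_h$ is holomorphic. Hence so is
\[
\beta(m):=\mu_{h+1}(\chi_h(m))-Lm,\qquad m\in D .
\]
By (\ref{eq:beta}), $|\beta|\le r/4$ on $D$. By Cauchy's estimate, $|\beta'|\le1/2$ on $D'$. So, for $m'\in D$, the map $m\mapsto(m'-\beta(m))/L$ sends $D$ into $D'$ and is a contraction of $D'$. Thus $Lm+\beta(m)=m'$ has exactly one solution $m\in D$. This solution lies in $D'$, and is Lipschitz in $m'$ with constant $1/(L-1/2)\le1/2$. This proves the claim for $h+1$, and shows that
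\[
D_{h+1}\subset\chi_h(D')\subset D_h .
\]
The nonempty compact sets $\chi_h(D')$ are therefore nested, and their diameters tend to zero. So $\bigcap_hD_h$ is a single point $\mu(\lambda)$. At this point $L^{-j}\mu_j\to0$, and (\ref{eq:beta}) gives
\[
|\mu_h|=\Big|\sum_{j\ge h}L^{h-j-1}(\mu_{j+1}-L\mu_j)\Big|\le C\lambda_h . \qedhere
\]
\end{proof}

\begin{remark}\label{rem:unique}
Let $U^{(h)}$ be the effective potential of \cite{AFP}, defined by (\ref{eq:rec}) without the rotation. The argument of Section \ref{sec:eff}, applied to the integral defining it, gives $U_h(\Phi)=U^{(h)}(e^{-i\pi/12}\Phi)$. So our $\mu_h$ are the running chemical potentials of \cite{AFP}. Uniqueness is proved there in the class $|\mu_h|=O(\lambda_h)$, which is contained in the class $|\mu_h|<r$ of Proposition \ref{prp:mu}.
\end{remark}

\section{Proofs of the two estimates}\label{app:tech}

We use the Schwarz lemma in the following form. Let $H$ be an entire function of $\tau\in\C$, with values in a finite-dimensional normed space, that vanishes to order $p$ at $0$. If $|H|\le M$ on the disc $|\tau|\le\rho$ and at a point $\tau_0$, then
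\begin{equation}\label{eq:schwarz}
|H(\tau_0)|\le M\,(|\tau_0|/\rho)^p .
\end{equation}
For $|\tau_0|\ge\rho$ this is trivial. Otherwise it is the maximum principle for $H(\tau)/\tau^p$.

Also, Grassmann integration does not increase $|\cdot|$, and $\re w\ge1/4$ when $|w-z|\le1/4$. For such $w$,
\begin{equation}\label{eq:Ebound}
|\E_wX|\le C\int_{\R^4}d^4\zeta_\phi\,e^{-|\zeta_\phi|^2/4}\,|X| .
\end{equation}

\subsection{Proof of Lemma \ref{lem:fluct}}

Fix $\phi$ with $|\im\phi|\le1$, and $\zeta_\phi\in\R^4$. Set
\[
H(\tau):=F(\Phi+\tau\zeta)G(\Phi-\tau\zeta),\qquad\rho:=1/(1+|\zeta_\phi|),\qquad
M:=e^{-2|\phi|^2}\|F\|_2\|G\|_2 .
\]
Suppose $|\tau|\le\rho$ or $\tau=\pm\eps$. Then $|\im(\phi\pm\tau\zeta_\phi)|\le2$, and $|\phi+\tau\zeta_\phi|^2+|\phi-\tau\zeta_\phi|^2\ge2|\phi|^2$. Since $|\tau|\le1$, the substitution $\psi\to\psi\pm\tau\zeta_\psi$ multiplies norms by at most $2^4$. Hence $|H(\tau)|\le CM$. Applying (\ref{eq:schwarz}) with $p=2$ to $H(\tau)+H(-\tau)-2H(0)$, we get
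\[
|H(\eps)+H(-\eps)-2H(0)|\le C\eps^2(1+|\zeta_\phi|)^2M .
\]
By the symmetry $\zeta\to-\zeta$, we have $Y:=\E_w[qH(\eps)]=\E_w[qH(-\eps)]$. So (\ref{eq:Ebound}) gives
\[
|Y|\le CM,\qquad|Y-\E_w[q]\,FG|\le C\eps^2M .
\]
Finally, $|\Phi^2|\le|\phi|^2+2$ and $|\alpha|\le1/2$ imply $|e^{\alpha\Phi^2}-1|\le C|\alpha|e^{|\phi|^2}$. Therefore
\[
|e^{\alpha\Phi^2}Y-\E_w[q]\,FG|\le C(\eps^2+|\alpha|)\,e^{|\phi|^2}M ,
\]
which is the claim.\qed

\subsection{Proof of Lemma \ref{lem:scale}}

Let $\nu:=n/2-1$. For $L\ge4$ we have $\ell\ge2$, $\nu\ge n/4$ and $\nu\ge2\ell^2$. Fix $\phi$ with $|\im\phi|\le2$. The function $H(\tau):=F(\tau\Phi)$ is bounded by $\|F\|_1$ for $|\tau|\le1/(1+|\phi|)$ and for $\tau=1/\ell$. By (\ref{eq:schwarz}),
\begin{equation}\label{eq:Fscale}
|F(\Phi/\ell)|\le\ell^{-p}(1+|\phi|)^p\|F\|_1 .
\end{equation}
Next, $g_b^\nu(\Phi/\ell)=g_{\nu b/n}(\Phi)$ is bounded by $Ce^{-2|\phi|^2}$, by (\ref{eq:g}). The difference $W^\nu-g_b^\nu$ is a sum of $\nu$ products, each with one factor $W-g_b$ and $\nu-1$ factors $W$ or $g_b$. Hence, for $\delta$ small depending on $L$,
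\[
|(W^\nu-g_b^\nu)(\Phi/\ell)|\le\nu\delta C^\nu e^{-\nu|\phi|^2/\ell^2}\le e^{-2|\phi|^2}.
\]
So $|W^\nu(\Phi/\ell)|\le Ce^{-2|\phi|^2}$, with $C$ independent of $L$. Multiplying by (\ref{eq:Fscale}) and using $(1+|\phi|)^6\le Ce^{|\phi|^2}$ proves the lemma.\qed

\section{Supersymmetry}\label{app:susy}

We recall the standard Gaussian formulas; see for instance \cite[Section 2]{BI}. Let $M$ be a complex symmetric matrix with positive definite real part, let $J$ be a complex vector, and set $d\gamma:=\prod_jd\zeta_j\,e^{-\sum M_{jj'}\zeta_j\cdot\zeta_{j'}}$. The bosonic and fermionic determinants cancel, and completing the square gives
\begin{equation}\label{eq:gauss}
\begin{gathered}
\int d\gamma\;e^{-2\sum_jJ_j\,\zeta_j\cdot\Phi}=e^{(J^TM^{-1}J)\,\Phi^2},\\
\int d\gamma\;\zeta^+_{\phi,j,\sigma}\zeta^-_{\phi,j',\sigma'}=-\int d\gamma\;\zeta^+_{\psi,j,\sigma}\zeta^-_{\psi,j',\sigma'}=\delta_{\sigma,\sigma'}(M^{-1})_{jj'} .
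\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:susy}]
The function $t\mapsto e^{-\bar z\lambda t^2-z\mu t}$ is a Schwartz function on $\R$, equal to $1$ at $t=0$. By Fourier inversion, there is a Schwartz function $f$ with $\int f=1$ such that
\[
U_0(\Phi)=\int_\R dv\,f(v)\,e^{-iv\Phi^2}\qquad\text{for }\phi\in\R^4 .
\]
We insert this formula at every site, and integrate over the fields first. This is allowed by Fubini's theorem, since $\re z>0$. For fixed $v=(v_x)$, the integral over the fields is Gaussian. Its matrix is $M=z+iB$, where $B$ is real, symmetric and linear in $v$. In particular $\|M^{-1}\|\le2$. Part (ii) follows from the second line of (\ref{eq:gauss}).

For part (i), unfold the recursion (\ref{eq:rec}). This expresses $U_h(\Phi)$ as the Gaussian integral of $\prod_xU_0(\Phi_x)$ over the fields $\zeta_j$ of scales below $h$ in a cube of side $L^h$. Each $\Phi_x$ is a real linear combination of $\Phi$ and the $\zeta_j$. Hence
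\[
\sum_xv_x\Phi_x^2=a_*\Phi^2+2\sum_ja_j\,\zeta_j\cdot\Phi+\sum_{j,j'}B_{jj'}\,\zeta_j\cdot\zeta_{j'},
\]
with $a_*$, $a=(a_j)$ and $B$ real and linear in $v$. By the first line of (\ref{eq:gauss}), for real $\phi$,
\[
U_h(\Phi)=\int\prod_x\big[dv_x\,f(v_x)\big]\,e^{-c(v)\Phi^2},\qquad c(v):=ia_*+a^T(z+iB)^{-1}a .
\]
Diagonalizing $B$ shows that $\re c(v)\ge0$, and that $c(v)$ grows at most quadratically. We may therefore differentiate under the integral any number of times. The Taylor series of $U_h$ is thus a power series in $\Phi^2$, and its constant term is $\prod_x\int f=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} G. Antinucci, L. Fresta, M. Porta. A supersymmetric hierarchical model for weakly disordered $3d$ semimetals. \emph{Ann. Henri Poincar\'e} \textbf{21} (2020). arXiv:1901.04617.

\bibitem{BBS} R. Bauerschmidt, D. C. Brydges, G. Slade. \emph{Introduction to a Renormalisation Group Method.} Lecture Notes in Mathematics 2242, Springer (2019).

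\bibitem{BS} P. M. Bleher, Ya. G. Sinai. Investigation of the critical point in models of the type of Dyson's hierarchical models. \emph{Comm. Math. Phys.} \textbf{33} (1973), 23--42.

\bibitem{BEI} D. C. Brydges, S. N. Evans, J. Z. Imbrie. Self-avoiding walk on a hierarchical lattice in four dimensions. \emph{Ann. Probab.} \textbf{20} (1992), 82--124.

\bibitem{BI} D. C. Brydges, J. Z. Imbrie. Green's function for a hierarchical self-avoiding walk in four dimensions. \emph{Comm. Math. Phys.} \textbf{239} (2003), 549--584. arXiv:math-ph/0205028.

\bibitem{E} K. B. Efetov. Supersymmetry and theory of disordered metals. \emph{Adv. Phys.} \textbf{32} (1983), 53--127.

\bibitem{F} L. Fresta. Supersymmetric cluster expansions and applications to random Schr\"odinger operators. arXiv:2004.00145.

\bibitem{GK} K. Gaw\k{e}dzki, A. Kupiainen. Triviality of $\varphi^4_4$ and all that in a hierarchical model approximation. \emph{J. Stat. Phys.} \textbf{29} (1982), 683--698.

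\bibitem{JL} G. Jona-Lasinio. Renormalization group and probability theory. arXiv:cond-mat/0009219.

\bibitem{NHS} R. Nandkishore, D. A. Huse, S. L. Sondhi. Rare region effects dominate weakly disordered three-dimensional Dirac points. \emph{Phys. Rev. B} \textbf{89} (2014), 245110.

\bibitem{O} S. Ott. A note on the renormalization group approach to the central limit theorem. arXiv:2303.13905.

\bibitem{W} J. H. Wilson. Non-vanishing density of states in disordered Weyl semimetals. arXiv:2609.30372.

\end{thebibliography}

\end{document}
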